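\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\fB}{\mathrm B}
\newcommand{\fS}{\mathrm S}
\newcommand{\fT}{\mathrm T}
\newcommand{\lang}{\mathrm L}

\title[Separation by truncating counters]{Separating $\omega$B- and $\omega$S-regular languages\\ by truncating counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Skrzypczak:
\begin{quote}
Two disjoint $\omega\fB$-regular languages, or two disjoint $\omega\fS$-regular languages, can be effectively separated by an $\omega$-regular language.
\end{quote}
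A short argument was known for the $\omega\fB$ case, but the proof of the $\omega\fS$ case relied on the profinite monoid and on Ramsey's theorem for compact spaces. We use neither. Our separator is the language of the first automaton, with ``the reset values tend to infinity'' relaxed to ``almost all reset values are at least $n$''. To see that some $n$ works, it is enough to concatenate loops of the product automaton in a suitable order.
\end{abstract}

\maketitle

\section{Introduction}

Boja\'nczyk and Colcombet~\cite{BC06,BC17} extended automata on $\omega$-words with counters that can be incremented and reset. An $\omega\fB$-automaton requires its counters to stay bounded. An $\omega\fS$-automaton requires the values at which they are reset to tend to infinity. A typical $\omega\fS$-regular language is
\begin{equation}\label{eq:example}
\bigl\{a^{n_0}ba^{n_1}ba^{n_2}b\ldots\ :\ \lim_{i\to\infty} n_i=\infty\bigr\}.
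\end{equation}

A language \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is disjoint from $L_2$. The $\omega\fB$-regular languages are exactly the complements of the $\omega\fS$-regular ones~\cite[Theorem~5.1]{BC17}, so one might expect a separation theorem for only one of the two classes. In fact it holds for both.

\begin{theorem}[Skrzypczak~\cite{Skr14}]\label{th:main}
Let $\fT\in\{\fB,\fS\}$. Given two $\omega\fT$-automata with disjoint languages $L_1$ and $L_2$, one can compute a B\"uchi automaton whose language separates $L_1$ from $L_2$.
\end{theorem}

The proof in~\cite{Skr14} has three stages. It first separates languages of profinite words. It then describes acceptance of an $\omega$-word through limits of its factorisations in the profinite monoid, using transition monoids, auxiliary automata on finite words, and Ramsey's theorem for compact spaces. Finally it assembles a separator from pieces indexed by pairs of types in the two transition monoids. For $\fT=\fB$, Section~7 of that paper also gives a direct argument, due to Colcombet, based on ultimately periodic words. This argument does not cover $\fT=\fS$, since the language~\eqref{eq:example} has no such word. We know of no earlier direct proof for $\fT=\fS$.

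In this note we give one. Relax the $\omega\fS$ condition by asking only that almost all resets have value at least $n$. This defines a larger language, which is $\omega$-regular. The relaxation commutes with products of automata, so all we need is that an automaton with an empty language has an empty relaxation. That statement does not refer to any particular input word, which is why no factorisations are needed. To prove it, we take one loop for each $n$ and concatenate a subsequence of these loops chosen by Dickson's lemma.

Several ingredients come from earlier work. Our case $\fT=\fB$ is Colcombet's argument. Thresholds on counters (over finite words) and concatenations of loops at a common state both occur within the proof in~\cite[Sections~3--5]{Skr14}. The general scheme of regular over-approximations, an emptiness lemma and a product was used by Czerwi\'nski and Lasota~\cite[Section~3]{CL19} for one counter nets on finite words. Our contribution is to apply the threshold directly to infinite runs, and to prove the corresponding emptiness statement, Theorem~\ref{th:reduction}, by ordering the loops.

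Sections~\ref{s:basic} and~\ref{s:automata} set up the definitions. The proof of Theorem~\ref{th:main} occupies Sections~\ref{s:reduction} and~\ref{s:separation}. Section~\ref{s:threshold} is a supplement, not needed for the theorem, which gives an explicit value of $n$.

\section{Basic notions}\label{s:basic}

A language of $\omega$-words is \emph{$\omega$-regular} if a nondeterministic B\"uchi automaton recognises it. We rely on two textbook facts and on nothing else.

\begin{fact}[B\"uchi~\cite{Buc62}, see also~\cite{PP04}]\label{ft:buchi}
The $\omega$-regular languages are effectively closed under intersection and under letter-to-letter images, and their emptiness is decidable. Every nonempty $\omega$-regular language contains a word $wz^\omega$, where $w,z$ are finite words and $z$ is nonempty.
\end{fact}

\begin{fact}[Dickson's lemma~\cite{Dic13}]\label{ft:dickson}
Every infinite sequence in $\N^k$ has an infinite subsequence that is non-decreasing in each coordinate.
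\end{fact}

\begin{proof}
For $k=1$, pick a least term, then a least term among the later ones, and so on. For larger $k$, do this for each coordinate in turn.
\end{proof}

\section{Automata}\label{s:automata}

A \emph{counter automaton} $\A=\langle A,Q,I,\Gamma,\delta\rangle$ has a finite alphabet $A$, a finite set of states $Q$, initial states $I\subseteq Q$, a finite set of counters $\Gamma$, and transitions\footnote{In~\cite{Skr14}, $\epsilon$-transitions are also permitted, provided that they form no cycle. Our proofs cover this variant. Every run still reads an $\omega$-word. The image taken in Lemma~\ref{lm:regular} is then recognised by a B\"uchi automaton with $\epsilon$-transitions, which are eliminated as usual. In the product, one component may take an $\epsilon$-transition while the other keeps its state and counters.}
\[\delta\subseteq Q\times A\times\{\mathbf{nil},\mathbf{inc},\mathbf{reset}\}^\Gamma\times Q.\]
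A \emph{path} is a sequence of transitions, each starting in the state where the previous one ends. A \emph{loop} is a nonempty finite path that ends where it starts. A \emph{run} is an infinite path starting in $I$, and its letters form the word it \emph{reads}.

The counters start at $0$. A transition leaves each of them unchanged, adds $1$ to it, or resets it to $0$. The \emph{value} of a reset is the number held by the counter just before that reset.

\begin{definition}
Let $n\in\N$. A run that resets every counter infinitely often is
\begin{itemize}
\item a \emph{$\fB$-run} if the values of the resets of each counter are bounded,
\item an \emph{$\fS$-run} if the values of the resets of each counter tend to infinity,
\item an \emph{$n$-run} if all but finitely many resets have value at least $n$.
\end{itemize}
For $x\in\{\fB,\fS\}\cup\N$, let $\lang_x(\A)$ be the set of words read by $x$-runs of $\A$.
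\end{definition}

For $\fT\in\{\fB,\fS\}$, the language of $\A$ as an \emph{$\omega\fT$-automaton} is $\lang_\fT(\A)$, and such languages are called \emph{$\omega\fT$-regular}. The languages $\lang_n(\A)$ approximate them from above:
\begin{equation}\label{eq:inclusions}
\lang_\fB(\A)\subseteq\lang_0(\A),\qquad \lang_\fS(\A)\subseteq\lang_n(\A)\quad\text{for all $n\in\N$.}
\end{equation}

\begin{lemma}\label{lm:regular}
For every $n\in\N$, the $n$-runs of $\A$ form an effectively $\omega$-regular language over the alphabet $\delta$. Hence $\lang_n(\A)$ is effectively $\omega$-regular.
\end{lemma}

\begin{proof}
A B\"uchi automaton checks that its input is a run, and stores the counters in its state, truncated at $n$. At a moment of its choice it passes for good to a second, accepting copy of itself, where a counter may be reset only if its stored value is $n$. Intersecting with the conditions ``$c$ is reset infinitely often'' for $c\in\Gamma$ gives the set of $n$-runs. The language $\lang_n(\A)$ is a letter-to-letter image of this set.
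\end{proof}

The \emph{product} $\A_1\times\A_2$ of two automata over $A$ has states $Q_1\times Q_2$, initial states $I_1\times I_2$, and the disjoint union of $\Gamma_1$ and $\Gamma_2$ as its counters. Its transitions are pairs of transitions with the same letter. Its runs are therefore pairs of runs reading the same word. Since all our conditions are imposed on each counter separately,
\begin{equation}\label{eq:product}
\lang_x(\A_1\times\A_2)=\lang_x(\A_1)\cap\lang_x(\A_2)\quad\text{for all $x\in\{\fB,\fS\}\cup\N$.}
\end{equation}

\section{Reduction}\label{s:reduction}

The main step is to show that emptiness is already visible in one of the approximations.

\begin{theorem}\label{th:reduction}
Let $\A$ be a counter automaton.
\begin{enumerate}
\item[(B)] If $\lang_\fB(\A)=\emptyset$ then $\lang_0(\A)=\emptyset$.
\item[(S)] If $\lang_\fS(\A)=\emptyset$ then $\lang_n(\A)=\emptyset$ for some $n\in\N$.
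\end{enumerate}
\end{theorem}

\begin{proof}
We prove the contrapositives. If $\A$ has an $n$-run then, by Lemma~\ref{lm:regular} and Fact~\ref{ft:buchi}, it has an $n$-run of the form $\alpha_n\pi_n^\omega$. Here $\alpha_n$ leads from $I$ to some state $q_n$, and $\pi_n$ is a loop at $q_n$ that resets every counter.

\medskip\noindent\textbf{Case (B).}
In the run $\alpha_0\pi_0^\omega$ no counter exceeds $|\alpha_0|+|\pi_0|$, so it is a $\fB$-run.

\medskip\noindent\textbf{Case (S).}
Now $\alpha_n\pi_n^\omega$ exists for every $n$. For a counter $c$, let $h_n(c)$ be the number of increments of $c$ in $\pi_n$ before the first reset of $c$, and let $t_n(c)$ be the number after the last reset of $c$. Call a reset of $c$ in $\pi_n$ \emph{inner} if it is not the first one. The value of an inner reset does not depend on what precedes $\pi_n$.

In the $n$-run $\alpha_n\pi_n^\omega$, the value of each inner reset recurs infinitely often. So does $t_n(c)+h_n(c)$, which is the value of the first reset of $c$ in every copy of $\pi_n$ from the second on. Therefore
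\begin{equation}\label{eq:loop}
\text{inner resets of $\pi_n$ have value at least $n$,}\qquad t_n(c)+h_n(c)\geq n.
\end{equation}

Some state $q$ equals $q_n$ for infinitely many $n$. By Fact~\ref{ft:dickson}, among these indices there are $n_0<n_1<\cdots$ such that $h_{n_0}(c)\leq h_{n_1}(c)\leq\cdots$ for every counter $c$. All the $\pi_{n_i}$ are loops at $q$, so
\[\rho=\alpha_{n_0}\,\pi_{n_0}\,\pi_{n_1}\,\pi_{n_2}\cdots\]
is a run, and it resets every counter infinitely often.

Consider a reset of a counter $c$ in the factor $\pi_{n_{i+1}}$ of $\rho$. If it is inner, its value is at least $n_{i+1}$ by~\eqref{eq:loop}. Otherwise its value is
\[t_{n_i}(c)+h_{n_{i+1}}(c)\ \geq\ t_{n_i}(c)+h_{n_i}(c)\ \geq\ n_i.\]
Since $n_i\to\infty$, the run $\rho$ is an $\fS$-run.
\end{proof}

\section{Separation for $\omega$-languages}\label{s:separation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
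Let $L_1=\lang_\fT(\A_1)$ and $L_2=\lang_\fT(\A_2)$ be disjoint. By~\eqref{eq:product}, the language $\lang_\fT(\A_1\times\A_2)$ is empty. Theorem~\ref{th:reduction} gives a number $n$, equal to $0$ if $\fT=\fB$, such that
\[\lang_n(\A_1)\cap\lang_n(\A_2)=\lang_n(\A_1\times\A_2)=\emptyset.\]
By~\eqref{eq:inclusions} we have $L_1\subseteq\lang_n(\A_1)$ and $L_2\subseteq\lang_n(\A_2)$. Hence $\lang_n(\A_1)$ separates $L_1$ from $L_2$.

Once $n$ is known, Lemma~\ref{lm:regular} computes a B\"uchi automaton for this language. To find $n$ when $\fT=\fS$, test the $\omega$-regular languages $\lang_n(\A_1\times\A_2)$ for $n=0,1,2,\ldots$ until an empty one appears.
\end{proof}

As in~\cite{Skr14}, the theorem has the following consequence.

\begin{corollary}
Let $\fT\in\{\fB,\fS\}$. An $\omega\fT$-regular language with an $\omega\fT$-regular complement is effectively $\omega$-regular.
\end{corollary}

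\begin{proof}
The only language separating $L$ from its complement is $L$.
\end{proof}

\section{An explicit threshold for $\omega$S-regular languages}\label{s:threshold}

The proof of Theorem~\ref{th:main} is complete. As a supplement, we show that the search for $n$ can be replaced by a formula.

\begin{theorem}\label{th:threshold}
Let $\A$ have $m$ states and $k$ counters, and let $n=m4^k$. Then $\lang_\fS(\A)$ is empty if and only if $\lang_n(\A)$ is empty.
\end{theorem}

Thus for $\fT=\fS$ one can take $n=|Q_1|\,|Q_2|\,4^{|\Gamma_1|+|\Gamma_2|}$ in Section~\ref{s:separation}. The separator $\lang_n(\A_1)$ then has a B\"uchi automaton of singly exponential size, and it depends on $\A_2$ only through the numbers of states and counters. Disjointness of the two languages, known to be decidable from~\cite{BC06}, becomes a single B\"uchi emptiness test.

We pump one counter at a time. The colouring used below is the \emph{end-type} of~\cite[Section~5]{Skr14}, which has a precursor in~\cite{BC06}. Witnesses of unboundedness for $\fS$-automata on finite words are studied in~\cite{Kup14}.

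For a $0$-run $\rho$ and a counter $c$, let $\ell_c(\rho)\in\N\cup\{\infty\}$ be the lower limit of the values of the resets of $c$.

\begin{lemma}\label{lm:pump}
If $\rho$ is a $0$-run of $\A$ and $\ell_c(\rho)\geq m2^k$, then there is a $0$-run $\rho'$ with $\ell_c(\rho')=\infty$ and $\ell_d(\rho')\geq\ell_d(\rho)/2$ for every counter $d$.
\end{lemma}

\begin{proof}
A \emph{position} is a gap between consecutive transitions of $\rho$. For a position $x$ and a counter $d$, let $b_d(x)$ be the number held by $d$ at $x$, and let $a_d(x)$ be the number of increments of $d$ between $x$ and the next reset of $d$. That reset has value $b_d(x)+a_d(x)$. Colour $x$ by its state together with the set $\{d: b_d(x)\geq a_d(x)\}$. There are at most $m2^k$ colours.

For all large $j$, the counter $c$ holds more than $m2^k$ different numbers between its $j$th and $(j+1)$st resets. So between these resets there are positions $x_j<y_j$ of the same colour that enclose an increment of $c$. The path $\sigma_j$ from $x_j$ to $y_j$ is a loop, and these loops do not overlap. Obtain $\rho'$ by inserting $j$ extra copies of $\sigma_j$ at $y_j$, for all large $j$. Then $\rho'$ is a $0$-run. For large $j$ its $(j+1)$st reset of $c$ has value at least $j$, so $\ell_c(\rho')=\infty$.

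Fix a counter $d$. If $\sigma_j$ does not reset $d$, the extra copies can only increase $d$. If it does, then $d$ holds $b_d(y_j)$ after every copy. In either case the resets inherited from $\rho$ do not lose value.

Now consider a reset of $d$ in an extra copy of $\sigma_j$. If it is not the first reset of $d$ in that copy, it has the same value as its original in $\rho$. If it is the first, its value is $b_d(y_j)+a_d(x_j)$. As $x_j$ and $y_j$ have the same colour, we have $b_d(y_j)\geq a_d(y_j)$ or $a_d(x_j)>b_d(x_j)$. So this value is at least half the value of a reset of $d$ that occurs after $x_j$ in $\rho$. Since $x_j\to\infty$, we get $\ell_d(\rho')\geq\ell_d(\rho)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
One direction follows from~\eqref{eq:inclusions}. For the other, start with an $n$-run and apply Lemma~\ref{lm:pump} to each counter in turn. After $i<k$ steps, the lower limit is $\infty$ for the counters already treated and at least $m4^k/2^i\geq m2^k$ for the others, so the next step is possible. After $k$ steps we have an $\fS$-run.
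\end{proof}

\end{document}
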